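# Beating 1/e on the Collision Channel with Success/Failure Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

In a random access channel without collision detection, the stations learn only whether each slot carried a successful packet. An idle slot and a collision look the same. The best previously known throughput for this channel is $1/e\approx0.368$, the rate of ideally controlled ALOHA, and splitting algorithms have not improved on it. In this paper, we show that the capacity is strictly larger than $1/e$: it exceeds $0.379$. We first prove that the capacity equals the value of a relaxed problem in which unresolved packets may be abandoned at no cost. We then give a three-step rule for the relaxed problem that delivers more than $0.379$ packets per slot. A Lyapunov drift argument turns any such rule into a stable protocol that loses no packets and needs no knowledge of the arrival statistics. A single protocol of this kind is stable for every i.i.d. arrival process whose rate is below the capacity. As a consequence, an unknown number $n$ of stations can be served without collision detection in fewer than $2.64n$ expected slots for all large $n$.

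## I. Introduction

The slotted collision channel is the basic model of uncoordinated access to a shared medium. Packets arrive at random, and a slot delivers a packet only if exactly one is transmitted. How much traffic the channel can carry depends on the feedback available to the stations.

With ternary feedback, which distinguishes idle slots, successes and collisions, the stations can resolve a collision by splitting the colliding group. This raises the throughput from the ALOHA value $1/e$ to about $0.487$. However, a receiver that can only tell whether it has decoded a packet provides less information. After a failure, the group that was asked to transmit may contain several packets or none. Splitting it may therefore waste slots indefinitely.

This raises a basic question: *can any protocol beat $1/e$ when the only feedback is success or failure?* In this paper, we answer it in the affirmative.

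### A. Related Works

Tree algorithms for collision resolution are due to Capetanakis [1] and to Tsybakov and Mikhailov [2]. With ternary feedback, their refinements achieve $0.487$ (see [3]), and no protocol exceeds $0.569$ [4]. The upper bound also applies to weaker feedback. Adaptive ALOHA achieves every rate below $1/e$ when either idle slots or collisions can be recognized [5].

Binary feedback was studied by Mehravari and Berger [6]. Further algorithms for the success/failure case were given by Tsybakov and Beloyarov [7] and by Paris and Aazhang [8]. To our knowledge, none of their rates exceeds $1/e$, even in variants with an auxiliary station that sends test packets.

Stabilizing ALOHA with this feedback was listed as an open problem in [9]. Foss, Hajek and Turlikov [10] solved it for every rate below $1/e$, and Chebunin and Foss [11] extended their analysis. This is the closest earlier work, and $1/e$ is the best earlier rate that we know of. In distributed computing, constant throughput without collision detection is known for a batch of unknown size [12] and, in a more demanding model than ours, for adversarial arrivals [13].

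We use several ideas from this literature. Inferring the content of one part of a group from the outcome for another part is the basis of splitting algorithms [1]–[3], [6], [8]. Estimating a large population before serving it in small groups goes back to [14], [15]. Sweeping through geometrically decreasing transmission probabilities is standard [16], as is drift analysis over frames of variable length [17]. Our contribution is to show that ambiguous groups can be abandoned without any loss of capacity, and that splitting then outperforms ALOHA.

### B. Contributions

- We prove that the capacity $C$ under success/failure feedback equals the best ratio of expected deliveries to expected slots for a finite procedure applied to a Poisson group. The procedure need not deliver the whole group.
- We give an explicit procedure whose ratio exceeds $0.379$. Hence $C>0.379>1/e$. No test packets or side information are used.
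- We construct one protocol that is stable for every i.i.d. arrival process of rate $\lambda<C$. Its average delay is finite whenever the arrivals have finite variance.
- We show that the optimal expected time to serve a batch of unknown size $n$ has leading constant exactly $1/C$, which is less than $2.64<e$.

We do not determine the numerical value of $C$. Together with [4], our results give $0.379<C<0.569$.

Section II describes the model, and Section III formulates the problem. Section IV presents the relaxation and the algorithm, which are analyzed in Section V. Section VI verifies the numerical bound, and Section VII concludes.

## II. System Model

### A. Channel and Feedback

Time is divided into slots $t=1,2,\ldots$. If exactly one waiting packet is transmitted in a slot, it is delivered and leaves the system. The feedback is then *success*. In every other case, nothing is delivered and the feedback is *failure*. As usual in capacity questions, the entire past feedback is available to all packets.

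### B. Traffic and Protocols

In slot $t$, $A_t$ new packets arrive, and they may be transmitted from slot $t+1$ onward. The $A_t$ are i.i.d. with mean $\lambda$. Under *Poisson traffic*, the arrival instants form a Poisson process of rate $\lambda$. The system starts empty, and $Q_t$ is the backlog at the end of slot $t$.

Each packet belongs to a separate station and has an independent private random seed. A *protocol* is a measurable rule that decides whether a waiting packet is transmitted, given its arrival instant, its seed and the past feedback.

We also consider the *batch problem*. Here $n$ packets are present initially, no others arrive, and the protocol does not know $n$.

**Table I. Main notation**

| Symbol | Meaning |
|---|---|
| $C$ | Capacity under success/failure feedback |
| $\sigma$, $x$, $D$ | A plan, its intensity and its depth |
| $\rho(\sigma)$ | Yield of a plan |
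| $N$, $N'$ | Backlog at the start and at the end of a frame |
| $L$, $S$ | Numbers of slots and of deliveries in a frame |
| $J$ | Level at which the search phase stops |

## III. Problem Formulation

### A. The Capacity Problem

The capacity is the value of

$$
\mathcal P_1:\qquad C=\sup\Big\{\lambda:\ \text{some protocol has } \lim_{t\to\infty}\mathbb E[Q_t]/t=0 \text{ under Poisson traffic of rate }\lambda\Big\}.
$$

This notion of stability is deliberately weak. Our protocol will empty the system in cycles of finite mean length and, under Poisson traffic, will have finite average delay. Thus these stronger requirements lead to the same capacity.

### B. Problem Analysis

If a Poisson number of packets with mean $x$ is transmitted, the success probability is $xe^{-x}\le1/e$. To do better, a protocol has to exploit earlier outcomes.

A failure alone says that the group has size $0$ or at least $2$. If a part of that group then succeeds, the rest is certainly nonempty, and this knowledge is valuable. If the part fails, the ambiguity remains, and further attempts become less attractive.

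Our approach is to give up on the group at that point. Its packets, if there are any, return to the backlog. When the backlog is large, a new random sample from it is again nearly Poisson. We will show that the cost of estimating the backlog, which is needed for this sampling, is asymptotically negligible.

## IV. The Split-or-Abandon Algorithm

We first introduce the relaxed problem and give an explicit feasible solution. We then convert solutions of the relaxed problem into protocols.

### A. The Relaxed Problem

**Definition 1.** A *plan* $\sigma$ consists of an intensity $x>0$ and a binary tree of finite depth $D\ge1$, with a measurable set $B_v\subseteq[0,1]$ at each internal node $v$.

To run the plan on a group, each packet draws an independent uniform label in $[0,1]$, and the process starts at the root. At node $v$, one slot is used, in which the undelivered packets with labels in $B_v$ are transmitted. The feedback selects the next node. The run ends at a leaf, whether or not packets remain.

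Let $R(\sigma)$ and $T(\sigma)$ be the expected numbers of deliveries and slots when the group size is Poisson with mean $x$. The *yield* of the plan is $\rho(\sigma)=R(\sigma)/T(\sigma)\le 1$. The relaxed problem is

$$
\mathcal P_2:\qquad \rho^*=\sup_\sigma\rho(\sigma).
$$

**Proposition 1.** $\mathcal P_2$ is a relaxation of $\mathcal P_1$, that is, $C\le\rho^*$.

*Proof.* Take a protocol with $\mathbb E[Q_t]/t\to0$ under Poisson traffic of rate $\lambda>0$. The number of arrivals in the first $D$ slots is Poisson with mean $\lambda D$. Given this number, the pairs (arrival instant, seed), taken in random order, are i.i.d. Each pair can be generated from one uniform label.

The first $D$ slots of the protocol therefore form a plan of intensity $\lambda D$ that always uses $D$ slots. Its yield is $(\lambda D-\mathbb E[Q_D])/D$, which tends to $\lambda$. ∎

### B. An Explicit Plan

Fix $x>0$ and $\theta\in(0,1)$. The *split-or-abandon rule* treats a group as follows.

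1. **Test.** The whole group transmits. On success, stop.
2. **Split or abandon.** Each packet transmits independently with probability $\theta$. On failure, stop.
3. **Clear.** All remaining packets transmit. On success, stop. On failure, let each packet transmit independently with probability $\theta$ in successive slots until a success occurs, and then repeat Step 3.

If Step 3 is reached, the original group was nonempty and did not have size one. Hence at least one packet remains. The same reasoning applies whenever Step 3 is repeated, so this step ends almost surely and delivers all remaining packets.

Put $s_m=m\theta(1-\theta)^{m-1}$. The expected number $u_m$ of slots that Step 3 needs for $m$ packets satisfies

$$
u_1=1,\qquad u_m=1+\frac1{s_m}+u_{m-1}\quad(m\ge2). \tag{1}
$$

Stopping the rule after at most $D$ slots gives a plan $\sigma^{(D)}$. A packet's label supplies all of its coin tosses.

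**Proposition 2.** Let $\alpha=\theta x$ and $\beta=(1-\theta)x$. Then

$$
\lim_{D\to\infty}\rho(\sigma^{(D)})
=\frac{x+\alpha\big((1+\beta)e^{\beta}-1\big)}
{2e^{x}-x+\alpha\sum_{m\ge1}u_m\beta^m/m!}. \tag{2}
$$

For $x=8/5$ and $\theta=2/5$, this limit exceeds $0.3792$. In particular, some plan has yield greater than $0.379$.

*Proof.* Consider the rule without truncation. Step 1 uses one slot and succeeds with probability $xe^{-x}$. Step 2 is reached with probability $1-xe^{-x}$. For $m\ge1$, Step 3 is first entered with $m$ packets with probability

$$
e^{-x}\frac{x^{m+1}}{(m+1)!}\,(m+1)\theta(1-\theta)^m=e^{-x}\alpha\frac{\beta^m}{m!}.
$$

In this event, $m+1$ packets are delivered in total, and Step 3 uses $u_m$ slots on average. The expected numbers of deliveries and slots are thus

$$
xe^{-x}+e^{-x}\alpha\sum_{m\ge1}(m+1)\frac{\beta^m}{m!}
\qquad\text{and}\qquad
2-xe^{-x}+e^{-x}\alpha\sum_{m\ge1}u_m\frac{\beta^m}{m!}.
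$$

The first series equals $(1+\beta)e^\beta-1$. The second converges because $u_m$ grows at most exponentially. Monotone convergence as $D\to\infty$ gives (2). The numerical inequality is proved in Section VI. ∎

### C. The Protocol

**Definition 2.** A sequence of plans $(\sigma_j)_{j\ge1}$, with intensities $x_j$ and depths $D_j$, is *admissible with yield $\rho$* if $\rho(\sigma_j)\to\rho$ and

$$
D_j\max\{1,x_j\}\le j^{1/4}\quad\text{for all sufficiently large } j. \tag{3}
$$

Every constant sequence is admissible. There is also an admissible sequence with yield $\rho^*$: take plans whose yields tend to $\rho^*$, and repeat each until the next one satisfies (3).

The protocol works in consecutive frames. A packet is called *old* if it was waiting at the start of the current frame and has not yet been delivered. All coin tosses are independent.

> **Algorithm 1: One frame**
>
> 1. **Search.** For $j=1,2,\ldots$, run a pass of $j$ slots. Every packet that was waiting at the start of the pass transmits in these slots with probabilities $1,\frac12,\ldots,2^{-(j-1)}$. Stop at the first success, and let $J$ be the index of that pass.
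> 2. **Calibration.** For each $i=0,1,\ldots,2J^2$, use $J^3$ slots in which every old packet transmits with probability $p_i=2^{-i/J}$. Let $\hat p$ be the $p_i$ with the most successes, choosing the smallest $i$ in a tie.
> 3. **Service.** Perform $J^6$ rounds. In each round, every old packet joins the group with probability $\min\{1,x_J\hat p\}$, and $\sigma_J$ is run on the group with fresh labels. Undelivered packets stay in the backlog.

Every packet can compute the current phase, $J$, $\hat p$ and the current node of the plan from the feedback. Thus Algorithm 1 is a protocol in the sense of Section II. It uses neither $\lambda$ nor the arrival distribution.

Search and calibration together take at most $4J^5$ slots. With $\kappa=4+\sup_j D_j/j<\infty$, the frame length satisfies

$$
J^6\le L\le\kappa J^7. \tag{4}
$$

**Remark 1.** The exponents in Algorithm 1 are chosen to keep the proof short. We make no claim that the resulting delay is small.

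## V. Performance Analysis

We first show that a frame starting from a large backlog attains nearly the yield of the plans. We then deduce stability from a drift inequality.

Fix an admissible sequence with yield $\rho>0$, and write $\mathbb E_N$ for expectation over a frame that starts with backlog $N$. We assume that $N\ge1$ or $\lambda>0$. Constants may depend on the plans and the arrival distribution, but not on $N$.

We use three standard facts.

- **Poisson approximation** [18]. The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(y)$ is at most $np^2+|np-y|$.
- **Azuma–Hoeffding inequality** [19]. If $Z_1,\ldots,Z_m\in\{0,1\}$ have conditional means $q_1,\ldots,q_m$ given the past, then $\mathbb P(|\sum_i(Z_i-q_i)|\ge u)\le2e^{-2u^2/m}$.
- **Wald's identities.** If $L$ is a stopping time with finite mean and $A(L)$ is the number of arrivals in those $L$ slots, then $\mathbb E[A(L)]=\lambda\mathbb E[L]$. If the arrivals have finite variance, then also $\mathbb E[(A(L)-\lambda L)^2]=\operatorname{Var}(A_1)\mathbb E[L]$.

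### A. Efficiency of a Frame

For $N\ge2$, let $\ell=\log_2N$ and $G=\{\ell/2\le J\le5\ell\}$. The first lemma shows that the search terminates and finds the right scale.

**Lemma 1.** There is a constant $c$ such that $\mathbb E_N[L^2]\le c\log^{14}(N+2)$ for all $N$. Moreover, $\mathbb E_N[L\mathbf 1_{G^c}]\to0$ as $N\to\infty$.

*Proof.* See Appendix A. ∎

A single failure does not reveal whether the transmission probability is too high or too low. Calibration avoids this difficulty by locating the peak of the success probability.

**Lemma 2.** The following holds for all sufficiently large $N$. Given any history of the search with $J=j\in[\ell/2,5\ell]$, we have

$$
|N\hat p-1|\le6/\sqrt j \tag{5}
$$

with conditional probability at least $1-(4j^2+2)e^{-2j}$.

*Proof.* See Appendix B. ∎

**Proposition 3.** As $N\to\infty$, $\ \mathbb E_N[S]\ge(\rho-o(1))\,\mathbb E_N[L]$.

*Proof.* Condition on a history $\mathcal H$ of the search with $J=j\in[\ell/2,5\ell]$, and put $\rho_j=\rho(\sigma_j)$. All estimates below are uniform over such histories. By (4), the number $n$ of old packets stays in $[N-\kappa j^7,N]$ throughout the frame.

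Suppose that (5) holds. For large $N$, we have $\hat p\le2/N$ and $x_j\hat p\le1$. Given the past, the size of a group is then $\mathrm{Bin}(n,x_j\hat p)$. Its total variation distance from $\mathrm{Poisson}(x_j)$ is at most

$$
\frac{4x_j^2}{N}+\frac{6x_j}{\sqrt j}+\frac{2\kappa x_jj^7}{N}\le\frac{7x_j}{\sqrt j}, \tag{6}
$$

where we used (3) and $j\le5\log_2N$.

Let $h(k)$ be the expected value of

$$
(\text{number of deliveries})-\rho_j\cdot(\text{number of slots})
$$

when $\sigma_j$ is run on exactly $k$ packets. Then $|h|\le D_j$. By the definition of yield, $h$ has mean zero under $\mathrm{Poisson}(x_j)$. By (6) and (3), each round therefore contributes at least $-14D_jx_j/\sqrt j\ge-14j^{-1/4}$ to the conditional expectation of $S-\rho_jL$.

Search and calibration contribute at least $-4j^5$. If (5) fails, the service phase contributes at least $-D_jj^6$. Lemma 2 now gives

$$
\mathbb E_N[S-\rho_jL\mid\mathcal H]\ge-4j^5-14j^{23/4}-D_jj^6(4j^2+2)e^{-2j}=-o(j^6).
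$$

Since $L\ge j^6$, $j\ge\ell/2\to\infty$ and $\rho_j\to\rho$, we obtain

$$
\mathbb E_N[S\mathbf 1_G]\ge(\rho-o(1))\,\mathbb E_N[L\mathbf 1_G].
$$

The claim follows from Lemma 1 and $\mathbb E_N[L]\ge1$. ∎

### B. Stability and Optimality

The protocol keeps no information between frames. Hence the backlogs at the starts of frames form a Markov chain. The next lemma is the form of Foster's criterion that we need.

**Lemma 3.** Let $0<\lambda<1$. Let $U\ge0$ be a function of the backlog, and let $W\ge0$ be a cost incurred during a frame. Suppose that $\mathbb E_N[U(N')+W]<\infty$ for every $N$, and that

$$
\mathbb E_N[U(N')-U(N)+W]\le0
$$

for all sufficiently large $N$. Then, from any initial backlog, the expected total cost until a frame ends with an empty system is finite.

*Proof.* See Appendix C. ∎

**Theorem 1.** Run Algorithm 1 with an admissible sequence of yield $\rho$. For any i.i.d. arrivals with $0<\lambda<\rho$, the following hold.

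1. The system regenerates from the empty state in i.i.d. cycles of finite mean length. In particular, every packet is delivered almost surely, and $\mathbb E[Q_t]/t\to0$.
2. If $\mathbb E[A_1^2]<\infty$, the long-run average backlog and the average packet delay are finite.

*Proof.* We have $N'=N+A(L)-S$. Put $\varepsilon=(\rho-\lambda)/2$. By Wald's identity and Proposition 3, for all large $N$,

$$
\mathbb E_N[N'-N]=\lambda\mathbb E_N[L]-\mathbb E_N[S]\le-\varepsilon\,\mathbb E_N[L]. \tag{7}
$$

Apply Lemma 3 with $U(N)=N/\varepsilon$ and $W=L$. Its integrability condition follows from Lemma 1. Thus the times at which a frame starts empty divide the process into i.i.d. cycles of finite mean length.

The number of arrivals in a cycle also has finite mean, and it bounds the backlog in that cycle. Hence $Q_t/t\to0$ almost surely. The variables $Q_t/t\le t^{-1}\sum_{s\le t}A_s$ are uniformly integrable, so their means also tend to zero. This proves part 1.

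For part 2, let $W$ be the sum of $Q_t$ over the slots of the frame. We have $S\le L$ and $W\le L(N+A(L))$. Wald's second identity gives $\mathbb E_N[A(L)^2]=O(\mathbb E_N[L^2])$. Together with (7) and Lemma 1, this yields

$$
\mathbb E_N[N'^2-N^2]\le-2\varepsilon N\,\mathbb E_N[L]+O(\log^{14}N),
$$

$$
\mathbb E_N[W]\le N\,\mathbb E_N[L]+O(\log^{14}N).
$$

Both expectations are finite for every $N$. Since $\mathbb E_N[L]\ge1$, Lemma 3 applies with $U(N)=N^2/\varepsilon$. Therefore the sum of the backlogs over a cycle has finite mean. This sum is also the total delay of the packets in the cycle. Part 2 follows from the strong law of large numbers applied to the cycles. ∎

We can now state the main result.

**Theorem 2.** The capacity of the collision channel with success/failure feedback satisfies

$$
C=\rho^*>0.379>1/e.
$$

Moreover, a single protocol has the properties in Theorem 1 for all i.i.d. arrival processes with $0<\lambda<C$.

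*Proof.* Apply Theorem 1 to an admissible sequence with yield $\rho^*$. This gives the required protocol for all $\lambda<\rho^*$, so $C\ge\rho^*$. Proposition 1 gives the reverse inequality, and Proposition 2 gives $\rho^*>0.379$. ∎

**Remark 2.** Rates up to $0.379$ need only the constant sequence formed by the explicit plan of Section IV-B. The one-slot plan with $x=1$ has yield $1/e$ and recovers the rate of [10].

The same constant governs the batch problem. Let $\tau_n$ be the slot in which the last of $n$ packets is delivered, with $\tau_0=0$.

**Corollary 1.** There is a batch protocol with $\mathbb E[\tau_n]\le(1+o(1))\,n/C$, which is less than $2.64n$ for large $n$. Conversely, every batch protocol with $\mathbb E[\tau_n]<\infty$ for all $n$ satisfies $\limsup_n\mathbb E[\tau_n]/n\ge1/C$.

*Proof.* See Appendix D. ∎

## VI. Numerical Results

In this section, we prove the numerical inequality in Proposition 2 and show where the gain comes from. No simulation is involved.

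### A. Verification of the Bound

For $x=1.6$ and $\theta=0.4$, we have $\alpha=0.64$ and $\beta=0.96$. Table II lists the first terms of the series in (2), computed from (1). The values of $s_m$ are exact, and the last two columns are rounded upward.

**Table II. The series in (2)**

| $m$ | $s_m$ | $u_m$ | $u_m\beta^m/m!$ |
|---|---|---|---|
| 1 | – | 1 | 0.9600 |
| 2 | 0.48 | 4.0834 | 1.8816 |
| 3 | 0.432 | 7.3982 | 1.0910 |
| 4 | 0.3456 | 11.2917 | 0.3997 |
| 5 | 0.2592 | 16.1497 | 0.1098 |
| 6 | 0.186624 | 22.5081 | 0.0245 |
| 7 | 0.1306368 | 31.1629 | 0.0047 |

The last column sums to $4.4713$. To bound the tail, note that $s_{m+1}\ge\frac35s_m$. Hence, for $m\ge2$,

$$
u_{m+1}\le u_m+\tfrac53\,(1+1/s_m)\le\tfrac83\,u_m .
$$

For $m\ge7$, term $m+1$ is therefore at most $\frac83\cdot\frac{0.96}{8}=0.32$ times term $m$. The tail is at most $0.0047\cdot0.32/0.68<0.0023$, so the series is less than $4.4736$.

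Using $e^{0.96}>2.6116$, the numerator of (2) exceeds

$$
1.6+0.64\,(1.96\cdot2.6116-1)>4.2359 .
$$

Using $e^{1.6}<4.9531$, the denominator is less than

$$
2\cdot4.9531-1.6+0.64\cdot4.4736<11.1694 .
$$

Finally, $4.2359/11.1694>0.3792$, as claimed.

### B. Source of the Gain

**Table III. Approximate expected contributions per group**

| Step | Slots | Deliveries | Deliveries per slot |
|---|---|---|---|
| Test | 1.000 | 0.323 | 0.323 |
| Split or abandon | 0.677 | 0.208 | 0.308 |
| Clear | 0.578 | 0.324 | 0.561 |
| Total | 2.255 | 0.855 | 0.379 |

As Table III shows, each of the first two steps is less efficient than an ALOHA slot. Together, however, they produce groups that are known to be nonempty, and clearing these groups more than repays the loss.

## VII. Conclusions

We showed that collision detection is not needed to exceed the throughput of ALOHA. Under success/failure feedback, the capacity equals the best yield of a plan that may abandon packets, and a three-step plan already yields more than $0.379$. One protocol attains every rate below the capacity without knowing the traffic statistics. The numerical value of the capacity remains open, as does the question of whether it is strictly smaller than the capacity with ternary feedback.

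## Appendix

### A. Proof of Lemma 1

No packet leaves before the search stops. Given the arrivals, the number of participants in each pass that is reached is therefore determined.

Suppose that pass $j$ has $n$ participants, with $1\le n\le2^{j-1}$. It contains a slot whose transmission probability $p$ satisfies $\frac12<np\le1$. That slot succeeds with probability

$$
np(1-p)^{n-1}\ge\tfrac12(1-1/n)^{n-1}\ge\frac1{2e}>\frac16 .
$$

Fix an integer $k\ge1$. Each of the passes $k+1,\ldots,2k$ starts after at least $k$ and at most $2k^2$ slots. All of them have between $1$ and $2^k$ participants, unless one of the following occurs:

- $N$ plus the number of arrivals in the first $2k^2$ slots exceeds $2^k$.
- $N=0$ and there is no arrival in the first $k$ slots.

By Markov's inequality,

$$
\mathbb P_N(J>2k)\le(5/6)^k+(N+2\lambda k^2)2^{-k}+\mathbf 1_{\{N=0\}}\,\mathbb P(A_1=0)^k .
$$

If $N=0$, then $\lambda>0$ by assumption, so $\mathbb P(A_1=0)<1$. If $k\ge2\log_2(N+1)$, then $N2^{-k}\le2^{-k/2}$. Thus there are constants $c_1$ and $\gamma<1$ with

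$$
\mathbb P_N(J>2k)\le c_1\gamma^k\qquad\text{for all } k\ge2\log_2(N+1).
$$

It follows that $\mathbb E_N[J^{14}]=O(\log^{14}(N+2))$ and $\mathbb E_N[J^7\mathbf 1_{\{J>5\ell\}}]\to0$. By (4), this proves the first claim and controls the event $J>5\ell$.

Now let $N\ge4$. The passes with $j<\ell/2$ contain at most $\ell^2$ slots. Each such slot has $n\ge N$ participants and transmission probability $p\ge N^{-1/2}\ge n^{-1/2}$. Its success probability is at most

$$
n\,e^{-(n-1)/\sqrt n}\le n\,e^{1-\sqrt n}\le N e^{1-\sqrt N}.
$$

Therefore $\mathbb E_N[L\mathbf 1_{\{J<\ell/2\}}]\le\kappa\ell^9Ne^{1-\sqrt N}\to0$, which completes the proof. ∎

### B. Proof of Lemma 2

Let $\varphi(y)=ye^{-y}$, which is 1-Lipschitz on $[0,\infty)$. During calibration, the number $n$ of old packets lies in $[N-\kappa j^7,N]$. We first show that, for large $N$,

$$
|np(1-p)^{n-1}-\varphi(Np)|\le1/j\qquad\text{for all }p\in[0,1]. \tag{8}
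$$

If $p\le N^{-3/4}$, Poisson approximation bounds the left side by $N^{-1/2}+\kappa j^7N^{-3/4}$. If $p>N^{-3/4}$, both terms are at most $N\exp(-N^{1/4}/2)$, because $n-1\ge N/2$. Since $j\le5\log_2N$, (8) follows.

Let $f_i$ be the fraction of successes among the $j^3$ slots that use $p_i$. Apply the Azuma–Hoeffding inequality with $m=j^3$ and $u=j^2$, and take a union bound over the $2j^2+1$ values of $i$. Together with (8), this shows that, with probability at least $1-(4j^2+2)e^{-2j}$,

$$
|f_i-\varphi(Np_i)|\le2/j\qquad\text{for all } i.
$$

Since $\ell\le2j$, the index $i=\lceil j\ell\rceil$ is at most $2j^2$. It satisfies $2^{-1/j}<Np_i\le1$, so $\varphi(Np_i)\ge1/e-1/j$. As $\hat p$ maximizes the observed fraction, on the above event

$$
\varphi(N\hat p)\ge1/e-5/j .
$$

The function $\varphi$ increases on $[0,1]$ and decreases on $[1,\infty)$. Taylor's formula gives

$$
\varphi(1\pm6/\sqrt j)=\frac1e-\frac{18+o(1)}{e\,j},
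$$

which is less than $1/e-5/j$ for large $j$. This proves (5). ∎

### C. Proof of Lemma 3

Choose $K\ge2$ such that the drift inequality holds for $N\ge K$. By the integrability assumption, there is $b<\infty$ with

$$
\mathbb E_N[U(N')-U(N)+W]\le b\,\mathbf 1_{\{N<K\}}\qquad\text{for all }N. \tag{9}
$$

Every frame delivers at least one packet, namely at the end of its search. For $N\ge1$, a frame without arrivals ends almost surely, and $\mathbb P(A_1=0)\ge1-\lambda>0$. Hence a frame strictly decreases the backlog with positive probability. There is therefore $\delta>0$ such that, from each state in $\{1,\ldots,K-1\}$, the chain reaches $0$ within $K$ frames with probability at least $\delta$.

Let $N_m$ and $W_m$ be the initial backlog and the cost of frame $m$, and let $\nu=\min\{m\ge1:N_m=0\}$. By the strong Markov property, the expected number of indices $m<\nu$ with $N_m<K$ is at most $1+K/\delta$. Summing (9) over $m<\min\{\nu,M\}$ and using $U\ge0$ gives

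$$
\mathbb E\sum_{m<\min\{\nu,M\}}W_m\le U(N_0)+b\,(1+K/\delta).
$$

Letting $M\to\infty$ proves the lemma. ∎

### D. Proof of Corollary 1

*Upper bound.* Run Algorithm 1 with an admissible sequence of yield $C$, and fix $0<\eta<C$. Lemma 1 and Proposition 3 apply with $\lambda=0$ and $N\ge1$. Thus there is $K$ such that $\mathbb E_N[S]\ge(C-\eta)\mathbb E_N[L]$ for $N\ge K$.

At most $n$ packets are delivered in total, so the frames that start with $N\ge K$ have expected total length at most $n/(C-\eta)$. Every frame delivers a packet, so fewer than $K$ frames start with $1\le N<K$. Their expected total length is bounded independently of $n$. Since $\eta$ is arbitrary, $\mathbb E[\tau_n]\le(1+o(1))n/C$. Finally, $1/C<1/0.379<2.64$.

*Lower bound.* Suppose that $\limsup_n\mathbb E[\tau_n]/n=c<\infty$, and let $M$ be Poisson with mean $x$. Then $\mathbb E[\tau_M]\le(c+o(1))x$ as $x\to\infty$.

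Define a plan of intensity $x$ by running the protocol until $k=\lceil x-x^{2/3}\rceil$ successes have occurred or $D=\lceil x^{7/6}\rceil$ slots have passed. Chebyshev's inequality gives $\mathbb P(M<k)\le x^{-1/3}$. When $M\ge k$, the plan stops by slot $\tau_M$. Its expected length is therefore at most

$$
\mathbb E[\tau_M]+Dx^{-1/3}\le(c+o(1))x .
$$

By Markov's inequality, its expected number of deliveries is at least

$$
k\big(1-x^{-1/3}-\mathbb E[\tau_M]/D\big)=(1-o(1))x .
$$

Hence $C=\rho^*\ge1/c$. ∎
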